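\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fS}{\mathfrak{S}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\newtheorem{teo}{Theorem}[section]
\newtheorem{df}[teo]{Definition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{question}[teo]{Question}
\newtheorem{oss}[teo]{Remark}
\newtheorem*{nota}{Notation}

\title{The Q.E.D. problem for ruled varieties and uniruled threefolds.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\tableofcontents

\section*{Introduction}

In \cite{cat} Catanese proposed to classify varieties with canonical
singularities up to birational maps, deformations and quasi-\'etale
coverings. The dimension and the Kodaira dimension are invariants of the
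resulting relation, called algebraic Q.E.D. equivalence. The Q.E.D. problem
asks when these two numbers determine the equivalence class.

They do so for curves, and Catanese proved that they do so for algebraic
surfaces of Kodaira dimension at most $1$. In particular all ruled surfaces
are equivalent to the plane. Surfaces of general type, on the other hand, fall
into infinitely many classes: this is shown, by means of Kuga--Shavel
surfaces, in Grunewald's appendix to \cite{cat}.

We study the case of Kodaira dimension $-\infty$ in higher dimension. It
contains the question whether a unirational variety is equivalent to a
rational one. Some varieties, such as cubic and quartic threefolds, can be
treated by specializing them to rational varieties with canonical
singularities. We know of no earlier general result in dimension at least $3$,
not even for products $Y\times\PP^1$. For these, specialization to a rational
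variety is in general impossible, since $Y$ may carry holomorphic forms.

Varieties are irreducible and defined over $\CC$.

\begin{nota}
We denote by $\sim$ the smallest equivalence relation on projective varieties
with canonical singularities such that $X\sim X'$ whenever
\begin{itemize}
\item $X$ and $X'$ are birational, or
\item $X$ and $X'$ are fibres of a flat projective family over a connected
base of finite type, all of whose fibres have canonical singularities, or
\item there is a finite surjective morphism $X\to X'$ which is quasi-\'etale,
that is, \'etale in codimension one.
\end{itemize}
The class of an arbitrary variety is that of a smooth projective model.
\end{nota}

The main theorem of this paper holds in every dimension and over every base.

\begin{teo}\label{main}
For every variety $Y$ of dimension $n-1$ one has
$$Y\times\PP^1\sim\PP^n.$$
More generally, a variety $X$ of dimension $n$ is equivalent to $\PP^n$ if it
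has a dominant rational map $X\dashrightarrow Y$ whose generic fibre is
\begin{itemize}
\item[(a)] a geometrically rational curve, or
\item[(b)] a geometrically rational surface with a Zariski dense set of
$\CC(Y)$-points.
\end{itemize}
\end{teo}

This solves the Q.E.D. problem for ruled varieties and for conic bundles. In
dimension three it has the following consequence.

\begin{teo}\label{three}
Threefolds of Kodaira dimension $-\infty$ form finitely many Q.E.D. classes.
The class of $\PP^3$ contains all conic bundles, all del Pezzo fibrations, and
all Fano threefolds with at most Gorenstein terminal singularities. In
particular it contains every uniruled threefold which is not rationally
connected.
\end{teo}

We do not prove that there is only one class in dimension three. What remains
is exactly the following question, which concerns a bounded family.

\begin{question}
Is every non-Gorenstein $\mathbb{Q}$-factorial terminal Fano threefold of
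Picard number one equivalent to $\PP^3$?
\end{question}

The proof of Theorem \ref{main} consists in showing that the class of
$Y\times\PP^1$ does not change when $Y$ is replaced by an arbitrary ramified
covering. An involution of $Y$ with a fixed divisor, when combined with
$x\mapsto -x$ on $\PP^1$, has fixed points only in codimension two. For a
hyperelliptic curve this is the standard way to relate a ruled surface to the
plane (compare \cite{cat}). The same twist works for reflection groups, but it
absorbs only ramification of order two.

To reach higher orders we deform. The cyclic covering $y^m=s$ is a special
member of the family
$$y^m+a_1y^{m-1}+\dots+a_m=0,$$
which goes back to Wavrik \cite{wav}. In every dimension, the general member
has a smooth Galois closure on which the transpositions act as reflections,
as happens for generic projections of surfaces (see \cite{mt}). This disposes
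of cyclic coverings whose branch divisor is reduced and has normal crossings.

A general cyclic covering of prime degree $p$ has non-canonical quotient
singularities. We make all the multiplicities of its branch divisor congruent
to $1$ modulo $p$ by extracting roots of order \emph{smaller than $p$}, and
these roots are harmless by induction on $p$. Kawamata's covering trick
\cite{ka81} and Abhyankar's lemma then lead from cyclic coverings to
arbitrary ones.

This programme occupies the first two sections. The next two reduce cases (a)
and (b) to the ruled case, by a quasi-\'etale covering and by a deformation
respectively. The last section is about threefolds.

\section{Quotients twisted by a sign}

We shall use two standard facts on singularities. We abbreviate ``simple
normal crossing'' to snc.

\begin{itemize}
\item[(S1)] A Gorenstein singularity is canonical if and only if it is
rational (\cite{km}, Corollary 5.24). Normal toric singularities are rational,
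and so are finite quotients of rational singularities (\cite{km}, Proposition
5.13). The quotient of $\CC^n$ by a finite subgroup of $SL_n(\CC)$ is
Gorenstein, hence canonical. These properties can be checked on analytic
germs.
\item[(S2)] (Elkik \cite{elk}.) Let $\mathcal X\to T$ be flat, with $T$
smooth. The points of $\mathcal X$ at which the fibre has a rational
singularity form an open set, and at these points $\mathcal X$ has rational
singularities.
\end{itemize}

\begin{oss}\label{linear}
Consider a flat projective family over a smooth variety $T$, with connected
Gorenstein fibres. By (S1) and (S2) the fibres with canonical singularities
are parametrized by an open, hence connected, subset of $T$. They are normal
and connected, hence irreducible, and any two of them are equivalent.
\end{oss}

\begin{df}
For two varieties $Y,Y'$ of the same positive dimension we write $Y\approx Y'$
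if $Y\times\PP^1\sim Y'\times\PP^1$. This depends only on the function fields
$K,K'$, and we also write $K\approx K'$.
\end{df}

Each of the three operations which generate $\sim$ can be multiplied by
$\PP^1$. Thus $Y\sim Y'$ implies $Y\approx Y'$.

\begin{lem}\label{sign}
Let a finite group $G$ act faithfully on a smooth projective variety $Z$.
Assume that there is a character $\varepsilon\colon G\to\{\pm1\}$ such that
$$\det(g\,|\,T_zZ)=\varepsilon(g)\qquad\text{whenever } gz=z.$$
Then $Z\approx Z/H$ for every subgroup $H\subset G$.
\end{lem}

\begin{proof}
The hypothesis passes to subgroups, so let $H=G$. Let $G$ act on
$Z\times\PP^1$ by $g(z,x)=(gz,\varepsilon(g)x)$. If $g$ fixes $(z,x)$, it acts
on $T_x\PP^1$ as $\varepsilon(g)$, hence on $T_{(z,x)}(Z\times\PP^1)$ with
determinant $1$. Therefore no element $g\neq1$ fixes a divisor, and by (S1)
the quotient has canonical singularities. This gives
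$Z\times\PP^1\sim(Z\times\PP^1)/G$.

By Hilbert's Theorem 90 there is $f\in\CC(Z)^*$ with $g^*f=\varepsilon(g)f$
for all $g$. Then $\CC(Z\times\PP^1)^G=\CC(Z)^G(fx)$, so $(Z\times\PP^1)/G$ is
birational to $(Z/G)\times\PP^1$.
\end{proof}

\begin{prop}\label{monic}
Let $L$ be a nontrivial globally generated line bundle on a smooth projective
variety $Y$. For $a=(a_1,\dots,a_m)\in A:=\bigoplus_{i=1}^mH^0(Y,L^i)$, let
$Y_a$ be the hypersurface
$$y^m+a_1y^{m-1}+\dots+a_m=0$$
in the total space of $L$. If $Y_a$ has canonical singularities, then it is
irreducible and $Y_a\approx Y$.
\end{prop}

\begin{proof}
Each $Y_a$ is finite over $Y$, and the direct image of its structure sheaf is
$\bigoplus_{i=0}^{m-1}L^{-i}$. Negative powers of $L$ have no sections. So the
$Y_a$ form a flat projective family of connected Gorenstein schemes, whose
general member is smooth by Bertini's theorem. By Remark \ref{linear} we may
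assume that $a$ is general.

Let $T$ be the total space of $L^{\oplus m}$, with fibre coordinates
$y_1,\dots,y_m$, and let $\sigma_i$ be their elementary symmetric functions.
Define $Z_a\subset T$ by
$$\sigma_i(y_1,\dots,y_m)=(-1)^ia_i,\qquad i=1,\dots,m.$$
Since the $L^i$ are globally generated, the same equations define in
$T\times A$ a bundle of affine spaces over $T$. By generic smoothness $Z_a$ is
smooth.

The monomials $y^\alpha$ with $0\le\alpha_i\le m-i$ form a basis of
$\CC[y_1,\dots,y_m]$ over the ring of symmetric polynomials. Hence $Z_a\to Y$
is finite and flat of degree $m!$, and the direct image of $\OO_{Z_a}$ is
$\bigoplus_\alpha L^{-|\alpha|}$. In particular $Z_a$ is connected. Taking
invariants of a finite group commutes with base change in characteristic zero,
so
$$Z_a/\fS_m=Y,\qquad Z_a/\fS_{m-1}=Y_a.$$
The action of $\fS_m$ is faithful, because the degree is $m!$.

Suppose that $g\in\fS_m$ fixes $z\in Z_a$. It acts on $T_zT$ with determinant
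$\operatorname{sgn}(g)$. It acts trivially on the normal space of $Z_a$, since
the equations of $Z_a$ are invariant. Thus
$\det(g\,|\,T_zZ_a)=\operatorname{sgn}(g)$, and Lemma \ref{sign} gives
$Y\approx Z_a\approx Y_a$.
\end{proof}

\section{Finite extensions of function fields}

In this section $K$ is the function field of a variety of dimension $r\geq1$.
We begin by removing the positivity assumption from Proposition \ref{monic}
in the cyclic case.

\begin{lem}\label{reduced}
Let $Y$ be a smooth projective model of $K$, let $p$ be a prime, and let
$h\in K^*$ be a function which is not a $p$-th power. Assume that
$\dv(h)=D-pM$, where $D$ is a reduced snc divisor, possibly zero. Then
$K(h^{1/p})\approx K$.
\end{lem}

\begin{proof}
Put $L=\OO_Y(M)$ and regard $h$ as a section $s$ of $L^p$ with divisor $D$.
The variety $Y_1=\{y^p=s\}$ has function field $K(h^{1/p})$. Fix a resolution
$\widetilde Y_1\to Y_1$. Choose a very ample line bundle $H$ on $Y$ such that
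$L\otimes H$ is very ample, and a general section $t\in H^0(Y,H^p)$. Then
$D+\dv(t)$ is reduced and snc, and the pull-back of $\dv(t)$ to
$\widetilde Y_1$ is smooth. Set
$$W=\{y^p=s,\ z^p=t\}\subset L\oplus H,\qquad
Y_2=\{w^p=st\}\subset L\otimes H.$$
At a singular point, each of $W$ and $Y_2$ is analytically the product of a
smooth germ and a hypersurface $y^p=x_1\cdots x_k$. This hypersurface is
normal, toric and Gorenstein, so $W$ and $Y_2$ have canonical singularities.

The covering $z^p=t$ of $\widetilde Y_1$ is smooth. Apply Proposition
\ref{monic} to it, with the pull-back of $H$ as line bundle. As $W$ is flat
over $Y_1$ and agrees with this covering over a dense open set, $W$ is
irreducible and $W\approx Y_1$. The same proposition, applied to $L\otimes H$,
gives $Y_2\approx Y$.

Finally $w=yz$ identifies $Y_2$ with the quotient of $W$ by the action
$(y,z)\mapsto(\zeta y,\zeta^{-1}z)$ of $\mu_p$. This action is free outside
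$\{y=z=0\}$, a set of codimension at least two. Hence $W\sim Y_2$, and
$Y_1\approx W\approx Y_2\approx Y$.
\end{proof}

The next lemma is Kawamata's covering trick (\cite{ka81}, Theorem 17). We
include its proof because we need to know the Galois group.

\begin{lem}\label{kaw}
Let $Y$ be a smooth projective model of $K$, let $\sum D_i$ be an snc divisor,
and let $e_i$ be positive integers. There is a finite abelian covering
$\tau\colon Y'\to Y$ such that
\begin{itemize}
\item $Y'$ is smooth, $\tau^*D_i=e_iD_i'$, and $\sum D_i'$ is reduced and snc;
\item every prime factor of $\deg\tau$ divides some $e_i$.
\end{itemize}
\end{lem}

\begin{proof}
Take a divisor $A$ such that every $e_iA-D_i$ is very ample, and general
members $H_{i1},\dots,H_{ir}\in|e_iA-D_i|$. Then $\sum D_i+\sum H_{ij}$ is
snc. Let $\varphi_{ij}\in K^*$ have divisor $D_i+H_{ij}-e_iA$, and let $Y'$ be
the normalization of $Y$ in the field generated by all the
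$\varphi_{ij}^{1/e_i}$. By Kummer theory this extension is abelian and
satisfies the second condition.

A point of $D_i$ does not lie on all of $H_{i1},\dots,H_{ir}$. Hence, over a
small analytic neighbourhood of any point of $Y$, each connected component of
$Y'$ is obtained by extracting separately the $e_i$-th roots of the equations
of those $D_i$ and $H_{ij}$ which pass through the point. These equations are
part of a coordinate system, and the first condition follows.
\end{proof}

\begin{prop}\label{abelian}
If $N/K$ is a finite abelian extension, then $N\approx K$.
\end{prop}

\begin{proof}
An abelian extension is a tower of cyclic extensions of prime degree. So it
suffices to treat $N=K(h^{1/p})$, of prime degree $p$ over $K$. We argue by
induction on $p$, for all function fields simultaneously. Thus we may use the
proposition for every abelian extension whose degree has only prime factors
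smaller than $p$.

Choose a smooth projective model $Y$ of $K$ on which $\dv(h)$ has snc support.
Let $D_i$ be the components whose multiplicities $k_i$ are prime to $p$, and
choose $e_i$ with
$$1\le e_i\le p-1,\qquad e_ik_i\equiv1\pmod p.$$
Let $Y'\to Y$ be given by Lemma \ref{kaw}, and put $K'=\CC(Y')$. The
extensions $K'/K$ and $K'(h^{1/p})/N$ are abelian, and their degrees have only
prime factors smaller than $p$. (For $p=2$ both are trivial, so the induction
starts.) Therefore
$$K'\approx K,\qquad K'(h^{1/p})\approx N.$$
Since $p$ does not divide $[K':K]$, the function $h$ is not a $p$-th power in
$K'$. Its divisor on $Y'$ is congruent modulo $p$ to $\sum e_ik_iD_i'$, hence
to the reduced snc divisor $\sum D_i'$. Lemma \ref{reduced} gives
$K'(h^{1/p})\approx K'$, and so $N\approx K$.
\end{proof}

\begin{teo}\label{ruled}
For every finite extension $N/K$ one has $N\approx K$. Consequently
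$Y\times\PP^1\sim\PP^{r+1}$ for every variety $Y$ of dimension $r$.
\end{teo}

\begin{proof}
Choose a smooth projective model $B$ of $K$ and an snc divisor $\sum D_i$
outside which the normalization of $B$ in $N$ is \'etale. Let $e$ be a common
multiple of the ramification indices over the $D_i$. Let $B'\to B$ be given by
Lemma \ref{kaw} with all $e_i=e$. Put $K'=\CC(B')$, and let $N'$ be a
compositum of $N$ and $K'$.

By Abhyankar's lemma (\cite{sga}, X.3.6), $N'/K'$ is unramified at every prime
divisor of $B'$. By purity of the branch locus (\cite{sga}, X.3.1), the
normalization of $B'$ in $N'$ is \'etale over $B'$. Hence $N'\approx K'$. The
extensions $K'/K$ and $N'/N$ are abelian, so Proposition \ref{abelian} gives
$$N\approx N'\approx K'\approx K.$$

For the last assertion, $\CC(Y)$ is a finite extension of $\CC(\PP^r)$, and
$\PP^r\times\PP^1$ is rational.
\end{proof}

\begin{oss}
In particular the infinitely many classes of Kuga--Shavel surfaces found in
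\cite{cat} become a single class after multiplication by $\PP^1$.
\end{oss}

\section{Conic bundles}

We prove case (a) of Theorem \ref{main}. The point is to choose a model which
has double fibres over the whole branch divisor of a quadratic splitting
field.

\begin{teo}\label{conic}
Let $X$ be a variety of dimension $n$ whose function field is that of a smooth
conic over $K=\CC(Y)$. Then $X\sim\PP^n$.
\end{teo}

\begin{proof}
After diagonalizing, we can write the conic as
\begin{equation}\label{eqconic}
U^2=\delta(v^2-\gamma w^2),\qquad\gamma,\delta\in K^*.
\end{equation}
If $\delta$ is a square, the conic has a $K$-point and $X$ is ruled. So assume
that $\delta$ is not a square.

Take $Y$ smooth and projective, such that the divisors of $\delta$ and
$\gamma$ are supported on one snc divisor. Write $\dv(\delta)=D_s-2M$ and
$\dv(\gamma)=D_t-2N$, with $D_s$ and $D_t$ effective and reduced. They may
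have common components. We regard $\delta$ and $\gamma$ as sections $s$ of
$\OO(2M)$ and $t$ of $\OO(2N)$. Let $Y_1=\{y^2=s\}$, a normal variety. In the
bundle of lines in $\OO(N)\oplus\OO(N)\oplus\OO$ over $Y$ consider
$$Q=\{u^2=v^2-tw^2\},\qquad\text{and put}\qquad X_1=Q\times_YY_1.$$

The scheme $X_1$ is a local complete intersection. It is flat over $Y_1$, with
reduced fibres, and its generic fibre is a smooth conic. So it is irreducible
and regular in codimension one, hence normal. Along $w=0$ it is smooth over
$Y_1$. In the chart $w=1$, up to rescaling $y$, $\xi=v-u$ and $\eta=v+u$ by
units, it is given locally by
$$y^2=\prod_{i\in I}x_i,\qquad \xi\eta=\prod_{j\in J}x_j,$$
where the $x_i$ are coordinates on $Y$. Thus the singularities of $X_1$ are
normal, toric and Gorenstein, and therefore canonical. The section
$(u:v:w)=(1:1:0)$ shows that $X_1$ is birational to $Y_1\times\PP^1$. By
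Theorem \ref{ruled}, $X_1\sim\PP^n$.

Let $\iota$ be the involution of $X_1$ which changes the signs of $y$ and $u$.
The charts $v=1$ and $w=1$ cover $X_1$ and are invariant. The fixed locus is
$\{y=u=0\}$. It has codimension at least two, since $u=0$ meets every fibre of
$Q$ in a finite set. In both charts, with $U=yu$, the quotient $X_1/\iota$ is
the hypersurface
$$U^2=s(v^2-tw^2).$$
It is Gorenstein and has rational singularities, so it is canonical by (S1).
By (\ref{eqconic}) it is birational to $X$. Hence
$X\sim X_1/\iota\sim X_1\sim\PP^n$.
\end{proof}

\begin{oss}
A smooth quadric of positive dimension over $K$ is birationally fibred in
conics, by a general linear projection. So Theorem \ref{conic} covers all
quadric bundles. It also covers the unirational threefolds of Artin and
Mumford \cite{am}, which are not stably rational.
\end{oss}

\section{Deforming fibrations in rational surfaces}

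Let $B$ be a smooth projective variety and $L$ a line bundle on $B$. For
$a\in H^0(L^4)$ and $b\in H^0(L^6)$ let $\pi\colon W(a,b)\to B$ be the
Weierstrass model, that is, the family of projective plane cubics
$$y^2=x^3+ax+b.$$
It is an integral Gorenstein scheme. Its dualizing sheaf is
$\pi^*(\omega_B\otimes L)$. Over a small open set of $B$ this sheaf is
generated by $\theta\wedge dx/y$, where $\theta$ generates $\omega_B$.

For a prime divisor $\Gamma$ on a smooth birational model $B_1\to B$, we
denote by $A(\Gamma)=1+\ord_\Gamma K_{B_1/B}$ its log discrepancy.

\begin{df}
Let $\fa\subset\OO_B$ be the ideal generated locally by $a^3$ and $b^2$. We
call $(a,b)$ {\bf admissible} if $4a^3+27b^2$ is not identically zero and
$(B,\fa^{1/12})$ is klt, that is, $\ord_\Gamma\fa<12A(\Gamma)$ for all
$\Gamma$.
\end{df}

The following is a variant of Nakayama's result \cite{nak} on minimal
Weierstrass models with normal crossing discriminant.

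\begin{lem}\label{weier}
If $(a,b)$ is admissible, then $W=W(a,b)$ has canonical singularities.
\end{lem}

\begin{proof}
It suffices to show that $\omega=\theta\wedge dx/y$ is regular on a resolution
$\widetilde W$ of $W$, over the open set of $B$ where it is defined. This also
proves normality, since otherwise $\omega$ would have a pole along the
conductor.

Take a log resolution $B_1\to B$ with $\fa\OO_{B_1}=\OO(-F)$. Apply Lemma
\ref{kaw} to the components of $F$, with all $e_i=12$. We obtain
$\tau\colon B'\to B_1$ with $\tau^*F=12G$ for an integral divisor $G$. The
coefficients $c$ of $K_{B_1/B}-F/12$ are greater than $-1$. Those of
$K_{B'/B}-G$ are integers of the form $e(c+1)-1$, with $e$ a ramification
index. Hence $K_{B'/B}-G\geq0$.

Let $g$ be a local equation of $G$. On $B'$ we have $a=g^4a'$ and $b=g^6b'$,
where $a'$ and $b'$ have no common zero. So the fibres of $W'=W(a',b')\to B'$
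are smooth or nodal, and the general one is smooth. At a node $W'$ has an
analytic equation $\xi\eta=f$, with $f$ a nonzero function on the base. Over a
smooth curve germ not contained in $\{f=0\}$ this is a smooth point or a Du
Val singularity. By (S1) and (S2), $W'$ has canonical singularities.

The substitution $x=g^2x'$, $y=g^3y'$ defines a dominant generically finite
map $W'\dashrightarrow W$. It pulls $\omega$ back to
$(\theta/g)\wedge dx'/y'$, which is regular because $K_{B'/B}\geq G$. This
form is therefore regular on a resolution of $W'$, and we can choose one which
maps onto $\widetilde W$. A form of top degree which has a pole still has a
pole after pull-back by a proper surjective generically finite morphism. So
$\omega$ is regular on $\widetilde W$.
\end{proof}

\begin{prop}\label{dp1}
Let $X$ be a variety whose function field is that of a del Pezzo surface $S$
of degree $1$ over $K=\CC(Y)$. Then $X\sim Y\times\PP^2$.
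\end{prop}

\begin{proof}
The surface $S$ has an equation $y^2=x^3+a(u,v)x+b(u,v)$ in
$\PP_K(1,1,2,3)$. Here $a$ and $b$ are binary forms of degrees $4$ and $6$,
with coefficients $a_i,b_j\in K$.

Choose $Y$ smooth and projective, such that the fractional ideal generated by
all the $a_i^3$ and $b_j^2$ is $\OO_Y(-\sum c_kE_k)$, with $\sum E_k$ snc. Put
$M=\OO_Y(-\sum\lfloor c_k/12\rfloor E_k)$. Then $a_i\in H^0(M^4)$ and
$b_j\in H^0(M^6)$. As sections of $M^{12}$, the $a_i^3$ and $b_j^2$ generate
the ideal of an effective divisor $E$ with snc support and multiplicities at
most $11$.

Let $Y_a$, respectively $Y_b$, be the open set where some $a_i^3$,
respectively some $b_j^2$, generates $\OO_Y(-E)$. These two sets cover $Y$.
Observe that if $a_i^3$ generates $\OO_Y(-E)$ at a point, then $a_i$ divides
all the coefficients of $a$ at that point. The same holds for $b$.

Let $V_a\subset H^0(M^4)$ and $V_b\subset H^0(M^6)$ be the spans of the $a_i$
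and of the $b_j$. Put $B=Y\times\PP^1$ and $L=M\boxtimes\OO(1)$. The vector
space
$$\bigl(V_a\otimes\CC[u,v]_4\bigr)\oplus\bigl(V_b\otimes\CC[u,v]_6\bigr)$$
parametrizes a flat projective family of Weierstrass models over $B$. It
contains $W(a,b)$, which is birational to $X$. It also contains
$$W_0=W(\alpha u^3v,\ \beta u^5v),\qquad
\alpha\in V_a,\ \beta\in V_b\ \text{general}.$$
For $u=1$ the equation of $W_0$ is $y^2=x^3+v(\alpha x+\beta)$. Since $\alpha$
and $\beta$ are not both zero, it can be solved for $v$. So $W_0$ is
birational to $Y\times\PP^2$. By Remark \ref{linear} and Lemma \ref{weier} it
remains to prove that both pairs are admissible.

\smallskip
\emph{The pair $(a,b)$.} Its discriminant is nonzero, because a general
anticanonical curve of $S$ is smooth. Let $\Gamma$ be a prime divisor over
$B$, and let $T\subset Y$ be the image of its centre.

If $T=Y$, then $\Gamma$ corresponds to a closed point of $\PP^1_K$ and
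$A(\Gamma)=1$. The inequality $\ord_\Gamma\fa\geq12$ would make $S$ singular
at $x=y=0$ over this point, so it does not hold.

If $T\neq Y$, choose a point $P\in T$ and coordinates $z_1,\dots,z_r$ on $Y$
at $P$ such that $z_1$ vanishes on $T$ and, near $P$, the support of $E$ lies
in $\{z_1\cdots z_r=0\}$. (If $T$ lies in a component of $E$, any $P$ will do.
Otherwise take a smooth point of $T$ outside $E$.) By the observation above,
one of $a^3$ and $b^2$ equals $\epsilon\varphi$, where $\epsilon$ is a local
equation of $E$ and $\varphi$ is a binary form of degree $12$ whose
coefficients are regular at $P$ and do not all vanish there. On
$\{P\}\times\PP^1$ the divisor $\frac1{12}\dv(\varphi)$ has degree one, so it
is log canonical. Apply inversion of adjunction \cite{kwk} successively to the
divisors $z_k=0$. It shows that
$$\Bigl(B,\ \sum_k\dv(z_k)+\tfrac1{12}\dv(\varphi)\Bigr)$$
is log canonical near $\{P\}\times\PP^1$, a curve which meets the centre of
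$\Gamma$. As $\ord_\Gamma z_1>0$, we get
$$\ord_\Gamma\fa\le11\sum_k\ord_\Gamma z_k+\ord_\Gamma\varphi
<12\sum_k\ord_\Gamma z_k+\ord_\Gamma\varphi\le12A(\Gamma).$$

\smallskip
\emph{The pair $(\alpha u^3v,\beta u^5v)$.} Its discriminant is
$4\alpha^3u^9v^3+27\beta^2u^{10}v^2\neq0$. On $Y_a$ the linear system $V_a$
has fixed part $E/3$ and a free moving part. So $\dv(\alpha^3)=E+3H$ there,
with $H$ smooth and transversal to the strata of $E$. Hence, on
$Y_a\times\PP^1$, the divisor of $\alpha^3u^9v^3$ has snc support and
multiplicities at most $11$. This gives the klt condition on
$Y_a\times\PP^1$. On $Y_b\times\PP^1$ the same argument applies to
$\beta^2u^{10}v^2$.
\end{proof}

\begin{teo}\label{surfaces}
Let $X$ be a variety of dimension $n$ whose function field is that of a
geometrically rational surface $S$ over $K=\CC(Y)$, with $S(K)$ Zariski dense.
Then $X\sim\PP^n$.
\end{teo}

\begin{proof}
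By \cite{isk}, $S$ is birational over $K$ either to a conic bundle over a
curve or to a del Pezzo surface. In the first case Theorem \ref{conic}
applies.

In the second case we may assume that $S$ is a del Pezzo surface, of degree
$d$. The $K$-points of $S^{d-1}$ are dense, so we can blow up $d-1$ rational
points in general position and obtain a del Pezzo surface of degree $1$.
Proposition \ref{dp1} gives $X\sim Y\times\PP^2$. The latter variety is ruled,
and Theorem \ref{ruled} applies.
\end{proof}

Theorems \ref{ruled}, \ref{conic} and \ref{surfaces} together are Theorem
\ref{main}.

\section{Threefolds of negative Kodaira dimension}

\begin{prop}\label{pencil}
Let $X$ be a threefold with a dominant rational map to a curve, whose general
fibre is a rational surface. Then $X\sim\PP^3$.
\end{prop}

\begin{proof}
A smooth projective rationally connected variety over the function field of a
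complex curve has a rational point \cite{ghs}, and then its rational points
are Zariski dense (\cite{kol}, Theorem IV.6.10). So Theorem \ref{surfaces}
applies.
\end{proof}

\begin{prop}\label{fano}
Every Fano threefold $X$ with at most Gorenstein terminal singularities is
equivalent to $\PP^3$.
\end{prop}

\begin{proof}
By \cite{nam}, $X$ deforms to a smooth Fano threefold, so let $X$ be smooth.
If its Picard number is at least two, then $X$ is a conic bundle or the
blow-up of a smooth Fano threefold along a curve \cite{mm}. By Theorem
\ref{conic} and induction we may assume that the Picard number is one.

We now use the classification, for which see \cite{ip}. Fano threefolds of
index at least three are rational. Those of index two carry a pencil of del
Pezzo surfaces, and Proposition \ref{pencil} applies. Those of index one have
genus $g\in\{2,\dots,10,12\}$ and form one deformation family for each $g$.
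They are rational for $g=7,9,10,12$, and birational to cubic threefolds for
$g=8$.

Let $2\le g\le6$. Take a smooth del Pezzo fourfold $V$, with $-K_V=3H$ and
$H^4=g-1$. The general member of $|2H|$ belongs to the family of genus $g$.
Four general sections of $H$ meet transversally in $g-1$ points, and define a
rational map $V\dashrightarrow\PP^3$. Let $X_0\in|2H|$ be the pull-back of a
general quadric surface. It has ordinary double points at these $g-1$ points,
and is smooth elsewhere by Bertini's theorem. By Remark \ref{linear},
$X\sim X_0$.

A ruling of the quadric defines a map $X_0\dashrightarrow\PP^1$. The closure
of its general fibre is a smooth intersection of two members of $|H|$, that
is, a del Pezzo surface. Proposition \ref{pencil} gives $X_0\sim\PP^3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{three}]
By the minimal model program and nonvanishing in dimension three (\cite{mor},
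\cite{miy}), a threefold of Kodaira dimension $-\infty$ is birational to a
conic bundle, to a del Pezzo fibration, or to a $\mathbb{Q}$-factorial
terminal Fano threefold of Picard number one. In the first two cases it is
equivalent to $\PP^3$, by Theorem \ref{conic} and Proposition \ref{pencil}.
The same two results apply to the maximal rationally connected fibration of a
uniruled threefold which is not rationally connected. Gorenstein terminal Fano
threefolds are covered by Proposition \ref{fano}.

It remains to prove finiteness. The Fano threefolds of the third case form a
bounded family \cite{ka92}. So they all occur as fibres of one flat projective
morphism over a reduced scheme $T$ of finite type, and we may assume that they
occur over a dense subset of $T$. Canonical singularities are preserved by
small deformations \cite{ka99}. Hence each irreducible component of $T$ has a
dense smooth open subset over which all the fibres have canonical
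singularities, and these fibres lie in a single class. Noetherian induction on
$T$ completes the proof.
\end{proof}

\begin{thebibliography}{Kaw99}

\bibitem[AM]{am} M. Artin, D. Mumford, \emph{Some elementary examples of
unirational varieties which are not rational}, Proc. London Math. Soc. (3) 25
(1972), 75--95.

\bibitem[Cat]{cat} F. Catanese, \emph{Q.E.D. for algebraic varieties}, with
appendices by S. Rollenske and F. Grunewald, J. Differential Geom. 77 (2007),
43--75.

\bibitem[Elk]{elk} R. Elkik, \emph{Singularit\'es rationnelles et
d\'eformations}, Invent. Math. 47 (1978), 139--147.

\bibitem[GHS]{ghs} T. Graber, J. Harris, J. Starr, \emph{Families of
rationally connected varieties}, J. Amer. Math. Soc. 16 (2003), 57--67.

\bibitem[Isk]{isk} V. A. Iskovskikh, \emph{Minimal models of rational surfaces
over arbitrary fields}, Math. USSR Izv. 14 (1980), 17--39.

\bibitem[IP]{ip} V. A. Iskovskikh, Yu. G. Prokhorov, \emph{Fano varieties},
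Encyclopaedia Math. Sci. 47, Springer, 1999.

\bibitem[Kwk]{kwk} M. Kawakita, \emph{Inversion of adjunction on log
canonicity}, Invent. Math. 167 (2007), 129--133.

\bibitem[Kaw81]{ka81} Y. Kawamata, \emph{Characterization of abelian
varieties}, Compositio Math. 43 (1981), 253--276.

\bibitem[Kaw92]{ka92} Y. Kawamata, \emph{Boundedness of $\mathbb{Q}$-Fano
threefolds}, Contemp. Math. 131, Part 3 (1992), 439--445.

\bibitem[Kaw99]{ka99} Y. Kawamata, \emph{Deformations of canonical
singularities}, J. Amer. Math. Soc. 12 (1999), 85--92.

\bibitem[Kol]{kol} J. Koll\'ar, \emph{Rational curves on algebraic varieties},
Springer, 1996.

\bibitem[KM]{km} J. Koll\'ar, S. Mori, \emph{Birational geometry of algebraic
varieties}, Cambridge University Press, 1998.

\bibitem[Miy]{miy} Y. Miyaoka, \emph{On the Kodaira dimension of minimal
threefolds}, Math. Ann. 281 (1988), 325--332.

\bibitem[MT]{mt} B. Moishezon, M. Teicher, \emph{Simply-connected algebraic
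surfaces of positive index}, Invent. Math. 89 (1987), 601--643.

\bibitem[Mor]{mor} S. Mori, \emph{Flip theorem and the existence of minimal
models for $3$-folds}, J. Amer. Math. Soc. 1 (1988), 117--253.

\bibitem[MM]{mm} S. Mori, S. Mukai, \emph{Classification of Fano $3$-folds
with $B_2\geq2$}, Manuscripta Math. 36 (1981), 147--162; erratum, ibid. 110
(2003), 407.

\bibitem[Nak]{nak} N. Nakayama, \emph{On Weierstrass models}, in: Algebraic
geometry and commutative algebra, Vol. II, Kinokuniya, 1988, 405--431.

\bibitem[Nam]{nam} Y. Namikawa, \emph{Smoothing Fano $3$-folds}, J. Algebraic
Geom. 6 (1997), 307--324.

\bibitem[SGA1]{sga} A. Grothendieck, \emph{Rev\^etements \'etales et groupe
fondamental}, Lecture Notes in Math. 224, Springer, 1971.

\bibitem[Wav]{wav} J. J. Wavrik, \emph{Deformations of Banach [branched]
coverings of complex manifolds}, Amer. J. Math. 90 (1968), 926--960.

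\end{thebibliography}

\end{document}
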